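\documentclass[12pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{assumption}{Assumption}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newcommand{\EE}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\II}{\mathbb I}
\newcommand{\mD}{\mathcal D}
\newcommand{\mF}{\mathcal F}
\newcommand{\FSR}{\mathrm{FSR}}
\newcommand{\FSP}{\mathrm{FSP}}
\newcommand{\hFSP}{\widehat{\mathrm{FSP}}}

\title{Stability at No Cost: Exact False Selection Rate Control for Fairness-Adjusted Classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study error control in selective classification with protected groups. The fairness-adjusted selective inference (FASI) algorithm of Rava, Sun, James and Tong thresholds an estimate of the false selection proportion in each group. Its stable version estimates the selection frequency from the calibration and test data together. The existing bound for this version concerns a modified error rate, and contains a multiplicative factor and a residual term. We prove that the unmodified false selection rate (FSR) is at most the nominal level, for all sample sizes and under exchangeability alone, provided the threshold is sought only among scores eligible for selection. The same holds for every convex combination of the calibration and test frequencies. This includes a rule that uses calibration data only and can classify individuals one at a time. The bound is attained. Under mild regularity conditions, the FSR of a group with $N$ observations is within $O(1/N)$ of the nominal level.
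\end{abstract}

\section{Introduction}

Automated classifiers now inform decisions about credit, bail and medical care. When a mistake is costly, it is sensible to decide only the clear cases and to send the others for review. The natural measure of error is then the false selection rate (FSR), the expected fraction of mistakes among the decisions actually made. Fairness requires this rate to be controlled in each protected group, and not only in the population as a whole.

\citet{RSJT} proposed the FASI algorithm for this purpose. It turns the scores of any classifier into R-values, which estimate the proportion of false selections within a group. The estimate is a ratio. Its numerator, the frequency of false selections, comes from labeled calibration data. Its denominator, the frequency of all selections, can be estimated in several ways. The basic version of FASI uses the test data alone, and is noisy when a group has few test cases. The stable version pools the calibration and test data.

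The two versions have had very different guarantees. The basic version is a Benjamini--Hochberg procedure applied to conformal p-values, and controls the FSR in finite samples \citep{JC}. For the stable version, Theorem 1(b) of \citet{RSJT} bounds only a modified FSR, and it recovers the nominal level only asymptotically, under further assumptions. A practitioner therefore appears to face a choice between stability and validity, and the choice is hardest for small groups.

This article shows that no such choice is needed. First, we prove that the stable version controls the FSR itself at the nominal level, with no factor, no residual and no assumption beyond exchangeability. Second, we prove this for every convex combination of the calibration and test frequencies. At one end of this family is a rule that is calibrated once and is then valid for test batches of every size. Third, we show that the bound is sharp, and that under mild regularity conditions the group-wise error rates are equalized at rate $1/N$.

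Section~\ref{sec:form} states the problem and the existing guarantee. Section~\ref{sec:method} defines the family of R-values, presents the theory and relates it to earlier work. Section~\ref{sec:disc} discusses what remains open. The proofs are in the Appendix.

\section{Problem Formulation}\label{sec:form}

\subsection{Selective classification and the group-wise FSR}

Individual $i$ has features $X_i$, a protected attribute $A_i\in\mathcal A$ and a label $Y_i\in\{1,2\}$. A classifier fitted on separate training data gives scores $\hat S_i^c=\hat S^c(X_i,A_i)\in[0,1]$ with $\hat S_i^1+\hat S_i^2=1$. Group $a$ has a labeled calibration set $\mD_a^{cal}$ of size $n_a$ and an unlabeled test set $\mD_a^{test}$ of size $m_a\ge1$. Throughout, we condition on the training data and on the group memberships.

Each test case receives a decision $\hat Y_j\in\{0,1,2\}$, where $0$ denotes an indecision. For a given level $\alpha_c\in(0,1)$, the goal is to ensure that
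\begin{equation}\label{eq:fsr}
\FSR_a^{\{c\}}=\EE\left[\frac{\sum_{j\in\mD_a^{test}}\II(\hat Y_j=c,\,Y_j\ne c)}{\{\sum_{j\in\mD_a^{test}}\II(\hat Y_j=c)\}\vee1}\right]\le\alpha_c
\end{equation}
for every group $a$ and class $c$. The ratio inside the expectation is the false selection proportion (FSP). We use the same assumption as \citet{RSJT}.

\begin{assumption}\label{as:ex}
For each $a\in\mathcal A$, the pairs $(X_i,Y_i)$, $i\in\mD_a^{cal}\cup\mD_a^{test}$, are exchangeable.
\end{assumption}

\subsection{The existing guarantee}

Theorem 1 of \citet{RSJT} has two parts. For the basic version, it states that $\FSR_a^{\{c\}}\le\gamma_{c,a}\alpha_c$, where $\gamma_{c,a}$ is the expected ratio of the test and calibration proportions of cases outside class $c$. For the stable version, it states that
\begin{equation}\label{eq:old}
\FSR_a^{\{c\},*}\le\gamma'_{c,a}\alpha_c+\frac{\alpha_c}{2}\,\EE\,|\mathtt{RES}-1|.
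\end{equation}
Here $\gamma'_{c,a}$ is another distribution-dependent factor, and $\mathtt{RES}$ is an odds ratio of selection counts at the data-driven threshold. The modified rate $\FSR_a^{\{c\},*}$ adds one to the number of selections in \eqref{eq:fsr}. It can be much smaller than the FSR: for $m_a=1$ it is exactly half as large. The residual in \eqref{eq:old} is shown to vanish as $n_a$ and $m_a$ both grow, for i.i.d.\ continuous scores that satisfy a crossing condition.

\section{Methodology}\label{sec:method}

\subsection{A family of R-values}

Fix a group $a$ and a class $c$. For a threshold $h$, let $K^{cal}(h)$ and $K^{test}(h)$ count the calibration and test cases of the group with $\hat S_i^c\ge h$. Let $V^{cal}(h)$ count the calibration cases with $\hat S_i^c\ge h$ and $Y_i\ne c$. For a weight $\lambda\in[0,1]$, define
\begin{equation}\label{eq:est}
\hFSP_\lambda(h)=\frac{\{V^{cal}(h)+1\}/(n_a+1)}{\lambda\,\{K^{cal}(h)+1\}/(n_a+1)+(1-\lambda)\,K^{test}(h)/m_a},
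\end{equation}
with the value $\infty$ if the denominator is zero. The weight may depend on $a$, $c$ and the sample sizes. For $j\in\mD_a^{test}$, the R-value and the decision are
\begin{equation}\label{eq:R}
R_j^c=1\wedge\inf_{1/2<h\le\hat S_j^c}\hFSP_\lambda(h),\qquad \hat Y_j=\sum_{c\in\{1,2\}}c\,\II(R_j^c\le\alpha_c).
\end{equation}
In particular $R_j^c=1$ if $\hat S_j^c\le1/2$, so no case is assigned to both classes. It suffices to let $h$ range over the observed scores of the group. Three weights are of special interest.
\begin{itemize}
\item $\lambda=0$ gives the basic version of FASI.
\item $\lambda=(n_a+1)/(n_a+m_a+1)$ gives the stable version, whose denominator is $\{K^{cal}(h)+K^{test}(h)+1\}/(n_a+m_a+1)$.
\item $\lambda=1$ gives the \emph{calibration-only} version, $\hFSP_1(h)=\{V^{cal}(h)+1\}/\{K^{cal}(h)+1\}$. The decision for an individual then does not depend on the other test cases or on their number.
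\end{itemize}

\begin{remark}\label{rem:half}
The monotonicity adjustment in \citet{RSJT} minimizes over all $h\le\hat S_j^c$, and afterwards discards cases with $\hat S_j^c\le1/2$. The restriction $h>1/2$ in \eqref{eq:R} changes the decisions only if some threshold at or below $1/2$ passes while the lowest one above $1/2$ fails. It is necessary for any guarantee that covers inaccurate scores. Suppose that, independently for each case, $\hat S^c=0.9$ and $Y\ne c$ with probability $0.05$, and $\hat S^c=0.1$ and $Y=c$ otherwise. Then $\hFSP_\lambda(0.1)\to0.05$ as the samples grow. At level $0.1$ the unrestricted rule selects exactly the wrong cases, and its FSR tends to one for every $\lambda$. We therefore always understand FASI in the form \eqref{eq:R}.
\end{remark}

\subsection{Why the stable version works}\label{sec:why}

Drop the indices $a$ and $c$. At a given threshold, let $x$ and $z$ count the false and correct selections in the test set, and let $y$ and $w$ count those in the calibration set. Then $\hFSP_\lambda\le\alpha$ if and only if
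\begin{equation}\label{eq:feas}
y+1\le sw+t(x+z),\qquad s=\frac{\alpha\lambda}{1-\alpha\lambda},\quad t=\frac{\alpha(1-\lambda)}{1-\alpha\lambda}\cdot\frac{n+1}{m}.
\end{equation}
At such a threshold the FSP satisfies
\begin{equation}\label{eq:split}
\frac{x}{x+z}\le t\,\frac{x}{y+1}+s\,\frac{xw}{(y+1)(x+z)}.
\end{equation}
As the threshold rises, $x/(y+1)$ is a supermartingale with mean at most $m/(n+1)$. This settles the case $\lambda=0$. The difficulty is the second term. One would like to use the fact that the ratio of calibration to test selections also behaves like a supermartingale. This is so only while the labels are hidden, and the threshold depends on the labels. Once they are revealed, the next case to leave the selection is a test case with probability $x/(x+y)$ or $z/(z+w)$, according to its label, and the ratio can drift upward.

We treat the second term by exchanging a false test selection with a correct calibration selection. The exchange turns this term into the proportion of \emph{correct} selections made by a slightly more liberal rule. If that rule has an FSR at least as large as ours, then \eqref{eq:split} yields
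\[
\FSR\le t\,\frac{m}{n+1}+s\,(1-\FSR),
\]
which rearranges to $\FSR\le\alpha$. Such a comparison need not hold for the actual ranking. We therefore compare with a ranking in which all correct cases come first. The comparison rests on an explicit potential function of $(x,y,z,w)$. It is a supermartingale whichever label is removed, and it equals the FSP whenever \eqref{eq:feas} is an equality.

\subsection{Theory on FSR control}

Our main result covers the whole family \eqref{eq:est}. It allows ties among the scores and makes no assumption about their accuracy.

\begin{theorem}\label{thm:main}
Let $a\in\mathcal A$, $c\in\{1,2\}$, $\alpha_c\in(0,1)$ and $\lambda\in[0,1]$.
\begin{description}
\item[(a)] Under Assumption~\ref{as:ex}, for all $n_a$ and $m_a$, the rule \eqref{eq:R} satisfies
\[
\FSR_a^{\{c\}}\le\alpha_c.
\]
\item[(b)] If $m_a=1$ and $\alpha_c(n_a+1)$ is an integer, equality holds for some exchangeable distribution.
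\end{description}
\end{theorem}

Compared with \eqref{eq:old}, part (a) removes the modification of the error rate, the factor and the residual. Part (b) shows that for no $\lambda$ can the bound be lowered uniformly in the sample sizes. Two consequences follow.

\begin{corollary}\label{cor}
\begin{description}
\item[(a)] With any number of classes, let $\hat c_i=\arg\max_c\hat S_i^c$, with ties broken by a fixed rule. In \eqref{eq:est} and \eqref{eq:R}, use the score $\max_c\hat S_i^c$ and the error event $Y_i\ne\hat c_i$, and assign class $\hat c_j$ if the R-value is at most $\alpha$. Under Assumption~\ref{as:ex}, the FSR of all selections in a group, pooled over classes, is at most $\alpha$ for every $\lambda\in[0,1]$.
\item[(b)] If the observations in group $a$ are i.i.d., the calibration-only rule satisfies, for a new individual,
\[
\EE\big[\PP(Y\ne c\mid\hat Y=c,\,A=a,\,\text{calibration data})\big]\le\alpha_c.
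\]
The conditional probability is taken to be $0$ if the calibrated rule selects with probability $0$.
\end{description}
\end{corollary}

The conditional probability in part (b) is the quantity that predictive parity compares across groups. Upper bounds alone do not make the error rates equal, so we also give a lower bound.

\begin{assumption}\label{as:reg}
The observations in group $a$ are i.i.d., and $\hat S^c$ has a continuous distribution. The function $q(h)=\PP(Y\ne c\mid\hat S^c\ge h,A=a)$ satisfies $q(h_0)<\alpha_c<q(1/2)$ for some $h_0>1/2$ with $\PP(\hat S^c\ge h_0\mid A=a)>0$.
\end{assumption}

In words, the level can be met, but not by selecting every eligible case. We do not require $q$ to be monotone or to cross $\alpha_c$ only once.

\begin{theorem}\label{thm:parity}
Suppose Assumption~\ref{as:reg} holds, and let $\epsilon\in(0,1/2)$. There is a constant $C$, depending only on $\alpha_c$, $\epsilon$ and the distribution of $(\hat S^c,Y)$ in group $a$, such that
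\[
\alpha_c-\frac{C}{n_a+m_a}\le\FSR_a^{\{c\}}\le\alpha_c
\]
for all $\lambda\in[0,1]$ and all sample sizes with $\epsilon\le m_a/(n_a+m_a)\le1-\epsilon$.
\end{theorem}

Hence the FSRs of two such groups differ by $O(1/N)$, where $N$ is the smaller of their total sample sizes.

\subsection{Connections to existing work}

The case $\lambda=0$ of Theorem~\ref{thm:main}(a) is known. The rule is then the procedure of \citet{BH} applied to conformal p-values, and control without the factor $\gamma_{c,a}$ follows from \citet{JC}. Extensions to prediction sets and to general losses \citep{GHMR,SRRH,BJ} retain the number of test selections in the denominator. Our contribution is the range $\lambda>0$. The use of reverse martingales in this area goes back to \citet{STS}, and the ratio $x/(y+1)$ to \citet{BC} and \citet{WBC}. Tracking all four counts follows \citet{RSJT}.

\citet{ZS} introduced the score in Corollary~\ref{cor}(a) for the pooled FSR. They also state FSR control for the denominators $\{K^{cal}+\nu(K^{test}+1)\}/\{n+\nu(m+1)\}$, $\nu=1,2,\ldots$, the first of which is the stable one. Their justification is the martingale property of a ratio of selection counts, which meets the obstacle described in Section~\ref{sec:why}. The statement also fails for some members of their family. Take $n=9$, $m=2$, $\nu=100$ and distinct scores, with every prediction wrong. If the top score belongs to a test case, their estimate at that score is $0.1545$. At level $0.16$ the FSR is thus at least $2/11>0.18$. We know of no valid earlier proof of Theorem~\ref{thm:main}(a) for any $\lambda>0$.

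Thresholds that use calibration data only have been studied under other criteria. \citet{LTT} give high-probability bounds, and \citet{Ang} gives a bound with an additive stability term. \citet{SRRH} give a finite-sample per-example guarantee for their online variant. \citet{LEC} propose a rule close to $\lambda=1$ for the ratio of expected errors to expected selections. That criterion differs from the FSR, and \citet{PPE} give a counterexample to its control by that rule. Control of the expected selective risk by an add-one rule has also been asserted by appeal to general risk-control results \citep{Gur}. Corollary~\ref{cor}(b) proves such a guarantee for $\hFSP_1$.

\section{Discussion}\label{sec:disc}

The weight $\lambda$ can be chosen for practical reasons without affecting validity. The stable version uses all available scores to estimate the selection frequency. The calibration-only version suits settings in which cases arrive one at a time, or in which a decision should not depend on who else has applied. Our theory does not cover a weight chosen after inspecting the calibration or test data.

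Our guarantees are group-wise, and we do not settle the question of \citet{RSJT} about the FSR pooled over groups. That rate can exceed the nominal level. Suppose that $\lambda=0$, the groups are independent, $m_a=1$ and each $\alpha(n_a+1)$ is an integer. If the scores are distinct and above $1/2$ and every selection is false, the pooled FSR is $1-(1-\alpha)^{|\mathcal A|}$. Controlling both rates therefore requires a change to the algorithm; see \citet{LZ} for an approach in multiple testing. It would also be of interest to extend Theorem~\ref{thm:main} from binary errors to bounded losses.

{\small
\begin{thebibliography}{99}
\bibitem[Angelopoulos(2026)]{Ang} Angelopoulos, A. N. (2026). Conformal risk control for non-monotonic losses. arXiv:2602.20151.
\bibitem[Angelopoulos et~al.(2021)]{LTT} Angelopoulos, A. N., Bates, S., Cand\`es, E. J., Jordan, M. I. and Lei, L. (2021). Learn then test: Calibrating predictive algorithms to achieve risk control. arXiv:2110.01052.
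\bibitem[Bai and Jin(2026)]{BJ} Bai, T. and Jin, Y. (2026). Conformal selective prediction with general risk control. arXiv:2603.24704.
\bibitem[Barber and Cand\`es(2015)]{BC} Barber, R. F. and Cand\`es, E. J. (2015). Controlling the false discovery rate via knockoffs. \emph{Ann. Statist.} 43, 2055--2085.
\bibitem[Benjamini and Hochberg(1995)]{BH} Benjamini, Y. and Hochberg, Y. (1995). Controlling the false discovery rate: A practical and powerful approach to multiple testing. \emph{J. R. Stat. Soc. B} 57, 289--300.
\bibitem[Gazin et~al.(2025)]{GHMR} Gazin, U., Heller, R., Marandon, A. and Roquain, E. (2025). Selecting informative conformal prediction sets with false coverage rate control. \emph{J. R. Stat. Soc. B} 87.
\bibitem[Gurram(2026)]{Gur} Gurram, B. (2026). Valid per-field selective risk control for document extraction: Three failure modes, a validity ladder, and when conditioning pays. arXiv:2608.14639.
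\bibitem[Jin and Cand\`es(2023)]{JC} Jin, Y. and Cand\`es, E. J. (2023). Selection by prediction with conformal p-values. \emph{J. Mach. Learn. Res.} 24(244), 1--41.
\bibitem[Li and Zhang(2023)]{LZ} Li, G. and Zhang, X. (2023). A general framework for multiple testing via e-value aggregation and data-dependent weighting. arXiv:2312.02905.
\bibitem[Rava et~al.(2021)]{RSJT} Rava, B., Sun, W., James, G. M. and Tong, X. (2021). A burden shared is a burden halved: A fairness-adjusted approach to classification. arXiv:2110.05720, revised version.
\bibitem[Solomon et~al.(2026)]{SRRH} Solomon, I., Roquain, E., Rosset, S. and Heller, R. (2026). Selecting informative conformal prediction sets with an optimized FCR-controlled approach. arXiv:2605.22004.
\bibitem[Storey et~al.(2004)]{STS} Storey, J. D., Taylor, J. E. and Siegmund, D. (2004). Strong control, conservative point estimation and simultaneous conservative consistency of false discovery rates: A unified approach. \emph{J. R. Stat. Soc. B} 66, 187--205.
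\bibitem[Wang et~al.(2025)]{LEC} Wang, Z., Aniri, Chen, T., Zhang, Y., Shen, H. T., Shi, X. and Xu, K. (2025). LEC: Linear expectation constraints for selection-conditioned risk control in selective prediction and routing systems. arXiv:2512.01556.
\bibitem[Wang et~al.(2026)]{PPE} Wang, Z., Ye, Y., Yuan, J., Duan, J., Shi, X., Xie, W., Wei, Y. and Xu, K. (2026). Predictable prefix expansion under non-monotonic loss for selective prediction in large language models. arXiv:2611.21384.
\bibitem[Weinstein et~al.(2017)]{WBC} Weinstein, A., Barber, R. F. and Cand\`es, E. J. (2017). A power and prediction analysis for knockoffs with lasso statistics. arXiv:1712.06465.
\bibitem[Zhao and Su(2023)]{ZS} Zhao, G. and Su, Z. (2023). Controlling FSR in selective classification. arXiv:2311.03811 (the version with this title).
\end{thebibliography}}

\appendix
\numberwithin{equation}{section}

\section{Proof of Theorem \ref{thm:main}}

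We fix the group and the class and drop their indices. Sections~\ref{app:pop}--\ref{app:end} prove part (a), and Section~\ref{app:sharp} proves part (b).

\subsection{An equivalent finite-population problem}\label{app:pop}

Call an observation \emph{null} if $Y_i\ne c$. By Assumption~\ref{as:ex}, permuting the $n+m$ observations uniformly at random does not change the law of the FSP. We may therefore treat the scores and labels as fixed, and the test set as a uniformly random subset of size $m$.

Set aside the observations with score at most $1/2$; if none remain, there is nothing to prove. List the remaining $N_0$ nulls by decreasing score, breaking ties in a fixed way, and do the same for the remaining $N_1$ non-nulls. Among the first $i$ nulls, let $x_i$ be the number of test cases and put $y_i=i-x_i$. Among the first $j$ non-nulls, let $z_j$ be the number of test cases and put $w_j=j-z_j$. The \emph{state} at $(i,j)$ is $(x_i,y_i,z_j,w_j)$. For a state $(x,y,z,w)$, write
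\[
B=sw+t(x+z),\qquad f=\frac{x}{(x+z)\vee1},
\]
and call the state \emph{feasible} if $y+1\le B$.

Each observed score above $1/2$ defines a \emph{cutoff} $(i,j)$, given by the numbers of nulls and non-nulls at or above that score. The cutoffs are nonrandom and totally ordered coordinatewise, and the largest is $(N_0,N_1)$. By \eqref{eq:R} and \eqref{eq:feas}, the FSP equals $f$ at the largest feasible cutoff, and equals $0$ if no cutoff is feasible.

\begin{proposition}\label{prop}
For all $s,t\ge0$,
\[
\EE(\FSP)\le\frac{s+tm/(n+1)}{1+s}.
\]
\end{proposition}

For the values in \eqref{eq:feas}, the right-hand side is $\alpha\lambda+\alpha(1-\lambda)=\alpha$. So it suffices to prove the proposition.

\subsection{A potential function}

For $\ell,\xi\ge0$, put $\kappa_0(\ell,\xi)=1$ and
\[
\kappa_x(\ell,\xi)=(1-\ell\xi)_+^{\,x-1}\,\{1-(\ell+tx)\xi\}_+,\qquad x\ge1,
\]
where the first factor is $1$ if $x=1$. Each factor is nonnegative, nonincreasing and convex in $\ell$ and in $\xi$ separately. Hence $\kappa_x$ has the same properties. For $z\ge1$, let $\beta_z$ have density $z(1-b)^{z-1}$ on $[0,1]$, and let $\beta_0=1$. Define
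\begin{equation}\label{eq:U}
U(x,y,z,w)=1-\EE\,\kappa_x\Big(sw\beta_z,\ \frac1{y+1}\Big).
\end{equation}
Then $0\le U\le1$, and $U=0$ when $x=0$.

\begin{lemma}\label{lem:super}
For every state, with terms having coefficient zero omitted,
\begin{align}
x\,U(x-1,y,z,w)+y\,U(x,y-1,z,w)&\le(x+y)\,U(x,y,z,w),\label{eq:s1}\\
z\,U(x,y,z-1,w)+w\,U(x,y,z,w-1)&\le(z+w)\,U(x,y,z,w).\label{eq:s2}
\end{align}
\end{lemma}

\begin{proof}
Put $\xi=1/(y+1)$. For \eqref{eq:s1}, fix $\ell$ and suppress it from the notation. It suffices to show that
\begin{equation}\label{eq:k1}
x\{\kappa_{x-1}(\xi)-\kappa_x(\xi)\}+y\{\kappa_x(1/y)-\kappa_x(\xi)\}\ge0.
\end{equation}
This is clear if $x=0$ or $\kappa_x(\xi)=0$. Otherwise, put $r=1-\ell\xi$, so that $r>tx\xi\ge0$. Near $\xi$ we have $\kappa_k=r^k-kt\xi r^{k-1}$ for $k\in\{x-1,x\}$. Since $\xi\,\partial_\xi r=r-1$,
\[
\xi\,\partial_\xi\kappa_x=x\{r^x-r^{x-1}-xt\xi r^{x-1}+(x-1)t\xi r^{x-2}\}=x(\kappa_x-\kappa_{x-1}).
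\]
Thus the first term of \eqref{eq:k1} equals $-\xi\,\partial_\xi\kappa_x\ge0$, which settles the case $y=0$. If $y\ge1$, then $1/y-\xi=\xi/y$, and by convexity the second term is at least $\xi\,\partial_\xi\kappa_x$. This proves \eqref{eq:k1}.

For \eqref{eq:s2}, put $\chi(\ell)=\kappa_x(\ell,\xi)$ and $F_z(L)=\EE\,\chi(L\beta_z)$. Each $F_z$ is convex and nonincreasing on $[0,\infty)$. With $L=sw$, we must show that
\begin{equation}\label{eq:k2}
z\{F_{z-1}(L)-F_z(L)\}+w\{F_z(L-s)-F_z(L)\}\ge0.
\end{equation}
If $L=0$, both terms vanish. If $z=0$, the inequality follows from monotonicity. Otherwise, differentiating
\[
L^zF_z(L)=z\int_0^L\chi(\ell)(L-\ell)^{z-1}\,d\ell
\]
gives $LF_z'(L)=z\{F_{z-1}(L)-F_z(L)\}$; for $z=1$ this uses $F_0=\chi$. So the first term of \eqref{eq:k2} equals $LF_z'(L)$. By convexity, the second is at least $-wsF_z'(L)=-LF_z'(L)$.
\end{proof}

The next lemma compares the potential with the FSP on both sides of the boundary $y+1=B$.

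\begin{lemma}\label{lem:bound}
If $y+1\le B$, then $f\le U\le Bf/(y+1)$. If $y+1\ge B$, then $U\le f$.
\end{lemma}

\begin{proof}
If $x=0$, then $U=f=0$. If $x\ge1$ and $B=0$, then $sw=t=0$ and $U=0$. So assume $x\ge1$ and $B>0$, and put $L=sw$. The function
\[
G(\xi)=1-\EE\,\kappa_x(L\beta_z,\xi)
\]
is concave and nondecreasing, with $G(0)=0$ and $G\{1/(y+1)\}=U$. All three inequalities therefore follow once we show that $G(1/B)=x/(x+z)$.

Let $\phi(\ell)=(1-\ell/B)^x$ for $0\le\ell\le L$. On this range $\ell+tx\le B$, so $\kappa_x(\ell,1/B)=\phi(\ell)+t\phi'(\ell)$. Using $t(x+z)=B-L$ and $(B-\ell)\phi'(\ell)=-x\phi(\ell)$, we obtain
\[
(x+z)\,\kappa_x(\ell,1/B)=z\phi(\ell)-(L-\ell)\phi'(\ell).
\]
We claim that the right-hand side has expectation $z$ when $\ell=L\beta_z$. This is immediate if $z=0$ or $L=0$. Otherwise the expectation is
\[
\frac{z}{L^z}\int_0^L\big\{z(L-\ell)^{z-1}\phi(\ell)-(L-\ell)^z\phi'(\ell)\big\}\,d\ell
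=\frac{z}{L^z}\Big[-(L-\ell)^z\phi(\ell)\Big]_0^L=z.
\]
Hence $G(1/B)=1-z/(x+z)$, as required.
\end{proof}

\subsection{Martingale arguments}\label{app:mart}

Let $\mF_{i,j}$ be generated by $x_i,\ldots,x_{N_0}$ and $z_j,\ldots,z_{N_1}$. These $\sigma$-fields grow as $i$ and $j$ decrease. Given $\mF_{i,j}$, the test cases among the first $i$ nulls and among the first $j$ non-nulls form independent uniform subsets of sizes $x_i$ and $z_j$. So the $i$th null is a test case with probability $x_i/i$, and the $j$th non-null with probability $z_j/j$. By Lemma~\ref{lem:super}, $U$ is a supermartingale along every nonrandom path that lowers $i$ or $j$ by one at each step.

We now consider the states at $(i,N_1)$, in which all non-nulls are retained. Write $z^*=z_{N_1}$, $w^*=w_{N_1}$ and $K_i=x_i+z^*$. Let $U_i$, $B_i$ and $f_i$ be the values of $U$, $B$ and $f$ at $(i,N_1)$. Define
\begin{align*}
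\sigma&=\max\{i:\ y_i+1\le sw^*+tK_i\},\\
\sigma'&=\max\{i:\ y_i\le s(w^*+1)+tK_i\},
\end{align*}
with $\sigma=0$ if the first set is empty. The second set contains $0$. Both are stopping times for $\mF_{i,N_1}$ as $i$ decreases, and $\sigma\le\sigma'$. Since $B$ is nondecreasing in $z$ and $w$, every feasible cutoff $(i,j)$ has $i\le\sigma$.

\begin{lemma}\label{lem:two}
We have
\[
\EE(\FSP)\le\EE\Big(\frac{B_\sigma f_\sigma}{y_\sigma+1}\Big)\qquad\text{and}\qquad\EE(\FSP)\le\EE(f_{\sigma'}).
\]
\end{lemma}

\begin{proof}
Let $\rho$ be $\sigma$ or $\sigma'$, and fix $i$. Choose a nonrandom decreasing path from $(i,N_1)$ to $(0,0)$ that passes through all cutoffs with first coordinate at most $i$. Stop at the first feasible cutoff on this path, or at $(0,0)$ if there is none. On the event $\{\rho=i\}$, every feasible cutoff lies on the path, so the FSP equals $f$ at the stopping point. By Lemma~\ref{lem:bound}, this is at most $U$ at that point. Optional stopping gives
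\begin{equation}\label{eq:os}
\EE(\FSP\mid\mF_{i,N_1})\le U_i\qquad\text{on }\{\rho=i\}.
\end{equation}

Take $\rho=\sigma$. Either the state at $(\sigma,N_1)$ is feasible, or $\sigma=0$ and $U_\sigma=f_\sigma=0$. In both cases Lemma~\ref{lem:bound} gives $U_\sigma\le B_\sigma f_\sigma/(y_\sigma+1)$. This proves the first inequality.

For the second, we show that $\EE(\FSP\mid\mF_{i,N_1})\le f_i$ on $\{\sigma'=i\}$. If $i<N_0$, the maximality of $\sigma'$ gives
\[
y_i+1\ge y_{i+1}>s(w^*+1)+tK_{i+1}\ge B_i.
\]
So $U_i\le f_i$ by Lemma~\ref{lem:bound}, and \eqref{eq:os} applies. The same holds if $i=N_0$ and the state at $(N_0,N_1)$ is infeasible. If that state is feasible, it is the largest feasible cutoff, and $\FSP=f_{N_0}$ exactly.
\end{proof}

We also need the standard bound
\begin{equation}\label{eq:ratio}
\EE\Big(\frac{x_\sigma}{y_\sigma+1}\Big)\le\EE\Big(\frac{x_{N_0}}{y_{N_0}+1}\Big)\le\frac m{n+1}.
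\end{equation}
Indeed, $x_i/(y_i+1)$ is a supermartingale as $i$ decreases, because
\[
\frac{x}{x+y}\cdot\frac{x-1}{y+1}+\frac{x}{x+y}\,\II(y\ge1)\le\frac{x}{y+1}.
\]
Optional stopping gives the first inequality in \eqref{eq:ratio}. For the second, append all other observations to the list of nulls. The same process on this longer list starts at $m/(n+1)$.

\subsection{An exchange inequality}

\begin{lemma}\label{lem:swap}
We have
\[
\EE\Big\{\frac{x_\sigma w^*}{(y_\sigma+1)(K_\sigma\vee1)}\Big\}\le\EE\Big(\frac{z^*}{K_{\sigma'}\vee1}\Big)\le1-\EE(f_{\sigma'}).
\]
\end{lemma}

\begin{proof}
The second inequality holds because $z^*+x_{\sigma'}=K_{\sigma'}$. For the first, we compare the contributions of $\{\sigma=i\}$ and $\{\sigma'=i\}$ for a fixed $i$. Condition on which nulls after position $i$ are test cases, and on $K_i=K$. Both contributions vanish if $K=0$, so let $K\ge1$. The conditional law of $x_i$ is
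\[
\pi(x)\propto\binom ix\binom{N_1}{K-x},
\]
and the value of $x_i$ determines the states at $(k,N_1)$ for all $k\ge i$.

Consider a value $x$ with $\pi(x)>0$, and put $y=i-x$, $z=K-x$ and $w=N_1-z$. It contributes to the left-hand side only if $x\ge1$ and $w\ge1$. In that case
\begin{equation}\label{eq:swap}
\pi(x)\,\frac{xw}{(y+1)K}=\pi(x-1)\,\frac{z+1}{K}.
\end{equation}
Changing $x_i$ from $x$ to $x-1$ raises $z^*$ to $z+1$ and lowers $w^*$ by one. For every $k\ge i$, it raises $y_k$ by one and leaves $K_k$ unchanged. Thus, for each $k\ge i$, the inequality defining $\sigma$ holds before the change if and only if the inequality defining $\sigma'$ holds after it. As $i\ge x\ge1$, it follows that $\sigma=i$ when $x_i=x$ if and only if $\sigma'=i$ when $x_i=x-1$.

Sum \eqref{eq:swap} over the values $x$ for which $\sigma=i$. The right-hand sides are distinct terms of the conditional expectation of $\II(\sigma'=i)z^*/K$, and the remaining terms are nonnegative. Averaging over the conditioning and summing over $i$ completes the proof.
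\end{proof}

\subsection{FSR control}\label{app:end}

We apply in turn the first inequality of Lemma~\ref{lem:two}, then \eqref{eq:ratio} and Lemma~\ref{lem:swap}, and then the second inequality of Lemma~\ref{lem:two}:
\begin{align*}
\EE(\FSP)&\le t\,\EE\Big(\frac{x_\sigma}{y_\sigma+1}\Big)+s\,\EE\Big\{\frac{x_\sigma w^*}{(y_\sigma+1)(K_\sigma\vee1)}\Big\}\\
&\le\frac{tm}{n+1}+s\{1-\EE(f_{\sigma'})\}\\
&\le\frac{tm}{n+1}+s\{1-\EE(\FSP)\}.
\end{align*}
Rearranging proves Proposition~\ref{prop}, and hence Theorem~\ref{thm:main}(a). \qed

\subsection{Proof of part (b)}\label{app:sharp}

Give all $n+1$ observations the score $0.9$, and let a uniformly random subset of size $\alpha(n+1)$ be null. The test case is null with probability $\alpha$. On that event $V^{cal}(0.9)+1=\alpha(n+1)$, and the denominator in \eqref{eq:est} equals $1$ for every $\lambda$. So the R-value is $\alpha$ and the test case is selected. The FSR is therefore $\alpha$. \qed

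\section{Proof of Corollary \ref{cor}}

The proof of Theorem~\ref{thm:main}(a) uses only the exchangeability of the pairs formed by a score and an error indicator. This gives part (a).

For part (b), take an infinite i.i.d.\ sequence of test cases from group $a$. When $\lambda=1$, the decision for each case is a function of its own score and the calibration data, and this function does not depend on $m$. Given the calibration data, the strong law of large numbers shows that the FSP of the first $m$ cases converges to the conditional probability in the statement. The result follows from Theorem~\ref{thm:main}(a) and bounded convergence. \qed

\section{Proof of Theorem \ref{thm:parity}}

Only the lower bound needs proof. Put $N=n+m$ and $p=m/N$. Below, $C$ denotes constants with the dependence allowed in the theorem. Since $q$ is continuous on $[1/2,h_0]$, we may move $h_0$ so that $0<q(h_0)<\alpha$.

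For a constant $\delta>0$, let $\mathcal E_1$ be the event that at least $\delta N$ nulls and $\delta N$ non-nulls have scores at least $h_0$. Let $\mathcal E_2$ be the event that $\hFSP_\lambda(h_0)<\alpha<\hFSP_\lambda(1/2)$. Apply Hoeffding's inequality to the counts in $\mathcal E_1$ and to the three frequencies in \eqref{eq:est} at both thresholds. For small enough $\delta$, uniformly in $\lambda$, this gives
\begin{equation}\label{eq:good}
\PP(\mathcal E_1^c)+\PP(\mathcal E_2^c)\le C/N.
\end{equation}

Condition on the pooled sample as in Section~\ref{app:pop}, and suppose that $\mathcal E_1$ holds. Almost surely the scores are distinct and differ from $1/2$, so consecutive cutoffs differ by one observation. Move down the cutoffs from $(N_0,N_1)$. Stop at the first feasible one, or at the one corresponding to $h_0$ if that comes first. Let $(x,y,z,w)$ be the state at this point, and put
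\[
\theta_0=\frac{x}{x+y},\qquad\theta_1=\frac z{z+w},\qquad\Delta=(\theta_0-p,\ \theta_1-p).
\]
Along the path, both proportions are martingales with mean $p$. At the cutoff corresponding to $h_0$, each is a hypergeometric proportion based on at least $\delta N$ draws. Optional stopping, applied to the martingales and to their squares, gives
\begin{equation}\label{eq:mom}
\EE\,\Delta=0,\qquad\EE\|\Delta\|^2\le C/N.
\end{equation}

Suppose now that $\mathcal E_2$ holds and $\|\Delta\|\le\epsilon/2$. Then all four counts are at least $\epsilon\delta N/2$. The stopping point is the largest feasible cutoff, and the preceding cutoff exists and is infeasible. Only the removal of a calibration null can make a state feasible, so $y+1\le B<y+2$. Define
\[
\Phi(\theta_0,\theta_1)=\frac{o_0(s+to_1)}{so_0+o_1},\qquad o_k=\frac{\theta_k}{1-\theta_k}.
\]
Substituting $o_0=x/y$ and $o_1=z/w$ gives
\[
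\Phi(\theta_0,\theta_1)-\FSP=\frac{xz(B-y)}{(x+z)(swx+zy)}\le\frac2y\le\frac CN.
\]
Moreover, $\Phi(p,p)=(s+tm/n)/(1+s)\ge\alpha$. The parameters $s$ and $t$ are bounded uniformly in $\lambda$ and in the permitted sample sizes. So the first and second derivatives of $\Phi$ are uniformly bounded on $[\epsilon/2,1-\epsilon/2]^2$. Taylor's theorem yields
\[
\FSP\ge\alpha+\nabla\Phi(p,p)\cdot\Delta-C\|\Delta\|^2-\frac CN-C\,\II(\mathcal E_2^c).
\]
For large enough $C$, this inequality also holds when $\mathcal E_2$ fails or $\|\Delta\|>\epsilon/2$, because its right-hand side is then negative. Take conditional expectations using \eqref{eq:mom}, and then average over the pooled sample. By \eqref{eq:good},
\[
\FSR\ge\alpha\,\PP(\mathcal E_1)-\frac CN-C\,\PP(\mathcal E_2^c)\ge\alpha-\frac CN,
\]
after enlarging $C$. This completes the proof. \qed

\end{document}
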